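\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[font={small,it}]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\D}[2]{D(#1\,\|\,#2)}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\clip}{clip}

\title{Guessing Residual Variances for\\ Maximum Likelihood Factor Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of \emph{maximum likelihood factor analysis}. The input is a positive definite $n\times n$ covariance matrix $S$ and a number of factors $k$. The task is to find a positive diagonal matrix $\Psi$ and a matrix $L\in\RR^{n\times k}$ minimizing the Kullback--Leibler divergence between the Gaussians with covariances $S$ and $\Psi+LL^\top$. The problem goes back to Lawley (1940) and is solved in practice by local search. To our knowledge, neither a worst-case polynomial time approximation algorithm nor a hardness result was known for any fixed $k\ge1$.

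We give both. Adapting the coreset-guess-solve method of Bhaskara, Mahabadi, Pittu, Vakilian and Woodruff, we obtain a deterministic $(1+\eps)$-approximation in time $2^{\poly(k/\eps)}(nH)^{O(k)}$, where $H$ bounds the bit length of the entries of $S$. The guarantee needs no assumption on model fit, identifiability, incoherence or conditioning. We also prove that already for one factor, approximation within $1+n^{-\alpha}$ is NP-hard for every fixed $\alpha>0$.
\end{abstract}

\section{Introduction}

When many measured variables are correlated, a natural explanation is that they respond to a few hidden causes. \emph{Factor analysis}, introduced by Spearman~\cite{Spe04}, is the classical model of this situation, and it remains a standard tool in psychology, economics and machine learning. It describes an observation as $x=Lz+e\in\RR^n$, where $z\sim\cN(0,I_k)$ holds the hidden factors, $L\in\RR^{n\times k}$ holds their \emph{loadings}, and $e$ is independent Gaussian noise with a diagonal covariance matrix $\Psi$. The entries $\psi_1,\dots,\psi_n$ of $\Psi$ are the \emph{residual variances}.

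The standard way to fit the model is maximum likelihood, proposed by Lawley~\cite{Law40}. For positive definite $n\times n$ matrices $A,B$, let
\[
\D{A}{B}:=\tr(B^{-1}A)-\ln\det(B^{-1}A)-n=2\,\mathrm{KL}\big(\cN(0,A)\,\|\,\cN(0,B)\big).
\]
Given a sample covariance matrix $S\succ0$, maximizing the likelihood is the same as solving
\begin{equation}\label{prog:FA}
\opt:=\inf\big\{\D{S}{\Psi+LL^\top}\;:\;\Psi\succ0\text{ diagonal},\ L\in\RR^{n\times k}\big\}.\tag{FA}
\end{equation}
The value has its own use: multiplied by the sample size, it is the likelihood ratio statistic for testing whether $k$ factors suffice. The infimum is sometimes approached only as some $\psi_i$ tend to zero. Such instances are called Heywood cases, and our results include them.

If the $\psi_i$ are required to be equal, one eigendecomposition solves the problem~\cite{TB99}. In general the likelihood can have several local maxima~\cite{RT82}. The statistical properties of its global maximizer are well studied~\cite{AR56,BL12}, but the methods used to compute it are local. They include quasi-Newton iterations~\cite{Jor67}, the EM algorithm~\cite{RT82}, alternating minimization~\cite{FS16} and difference-of-convex programming~\cite{KM19}. This leaves a basic question. \emph{For a fixed number of factors, can \eqref{prog:FA} be solved, or at least approximated, in polynomial time?}

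\subsection{Our Contributions and Applications}

We show that \eqref{prog:FA} has an efficient polynomial time approximation scheme for every fixed $k$. We also show that it has no fully polynomial one, even for $k=1$, unless $\mathrm{P}=\mathrm{NP}$. We first describe the method informally.

\subparagraph*{Overview of Approach.}
Our starting point is the coreset-guess-solve method of Bhaskara, Mahabadi, Pittu, Vakilian and Woodruff~\cite{BMP25} for constrained subspace approximation. They replace the data by a coreset, so that a solution interacts with the data through only a few coefficients. They guess these coefficients and recover the high-dimensional unknown from an easy subproblem. To get relative error, they eliminate that unknown by a closed form and treat the coefficients as the variables of a polynomial system.

Factor analysis has a suitable closed form, since the best $L$ for a given $\Psi$ comes from an eigendecomposition. But $n$ unknowns $\psi_i$ remain, and there are two obstacles to finding a coreset for them.

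First, the problem has no preferred scale. Variable $i$ is in effect weighted by $1/\psi_i$, and these weights are unknown and may be exponentially far apart. We show that a ridge regression on $k$ guessed variables estimates \emph{every} $\psi_i$ within a factor $O(k^3)$. After rescaling by these estimates, the top $\poly(k/\eps)$ eigenvectors of $S$ form a coreset. Guessing the residual covariance on their span gives a solution of value $(1+\eps)\opt+\poly(k/\eps)$.

Second, this additive term is too large when the model fits well, and $S$ is far from low rank even when $\opt=0$. For this regime we build a second coreset, made of \emph{coordinates}. From any solution of bounded value $U$, we can read off all but $\poly(k/\eps)$ of the optimal variances at a total loss of $\eps U$. All but $4k$ of the remaining variances can be located and then guessed on a small grid. The last $4k$ may be far from their current values, and we find them by solving a polynomial system. Repeating this step drives the value down to $(1+O(\eps))\opt$.

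\paragraph{Relation to Prior Work.}
The closest worst-case result we know is due to Tun\c{c}el, Vavasis and Zhou~\cite{TVZ22}. They show that \emph{exact} decomposition into a diagonal matrix and a positive semidefinite matrix of rank $k$ takes polynomial time for fixed $k$, and is NP-hard when $k$ is part of the input. Their algorithm covers the case $\opt=0$. Other global guarantees assume that the model is correct: trace minimization recovers an exact decomposition with incoherent loadings~\cite{SCPW12}, and EM converges on data from a one-factor model~\cite{DKD22}. For other loss functions there is a branch-and-bound method~\cite{BCM17}, and least squares with the diagonal ignored has additive error algorithms with increased rank~\cite{MMW21}. The relative error schemes for weighted and entrywise low-rank approximation~\cite{RSW16,BBB19,ABH26} minimize a norm that is known in advance, and do not apply to \eqref{prog:FA}.

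Several of our ingredients are known. Lemma~\ref{lem:closed} is classical~\cite{Law40,How55,Jor67}. Coresets of top singular vectors come from~\cite{FSS13,CEM15}, and maximum volume bases are standard~\cite{GT01}. Polynomial systems with few variables were applied to low-rank approximation in~\cite{RSW16}. Lemma~\ref{lem:gap} uses a stable version of the pivoting idea behind exact algorithms such as that of~\cite{TVZ22}. The main new steps are Lemmas~\ref{lem:scale}, \ref{lem:eigen} and~\ref{lem:coord}, and the reduction in Section~\ref{sec:hard}.

\subparagraph*{Applications.}
Table~\ref{table:results} collects our results. Throughout, $1\le k<n$, and the entries of $S$ are rationals of at most $H$ bits.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem}&\textbf{Running Time}&\textbf{Value}\\
\hline
Maximum likelihood&$2^{\poly(k/\eps)}(n+H+\log\frac1\eta)^{O(k)}$ (\ref{thm:additive})&$(1+\eps)\opt+\eta$\\
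\cline{2-3}
&$2^{\poly(k/\eps)}(nH)^{O(k)}$ (\ref{thm:main})&$(1+\eps)\opt$\\
\hline
Learning from samples&$2^{\poly(k/\eps)}(n+\log\frac\kappa\eta)^{O(k)}\poly(\frac1\eta)$ (\ref{cor:learn})&$(1+\eps)\opt+\eta$\\
\hline
One factor&NP-hard (\ref{thm:hard})&$(1+n^{-\alpha})\opt$\\
\hline
\end{tabular}
\caption{Our results. Here $\kappa$ bounds the eigenvalues of $S$ and $S^{-1}$, and $\alpha>0$ is any constant.}\label{table:results}
\end{table}

\subsubsection{Maximum Likelihood Estimation}
\begin{itemize}
\item Theorem~\ref{thm:additive} gives a $(1+\eps)$-approximation with an additive error that can be made exponentially small.
\item Theorem~\ref{thm:main}, our main result, removes the additive error. It decides whether $\opt=0$, and otherwise returns a model with $k$ factors and value at most $(1+\eps)\opt$.
\end{itemize}

\subsubsection{Learning a Misspecified Factor Model}
Suppose we only see samples from a Gaussian, which need not follow a factor model. Corollary~\ref{cor:learn} finds a $k$-factor model that is nearly the closest one to it in KL divergence.

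\subsubsection{Hardness for One Factor}
Theorem~\ref{thm:hard} shows that maximum likelihood is NP-hard for Spearman's original one-factor model. This holds even with additive error $n^{1-\alpha}$, on instances where $\opt\le n$.

\section{Preliminaries}\label{sec:prelims}

We write $\|A\|_2$, $\|A\|_F$ and $\|A\|_*$ for the spectral, Frobenius and nuclear norms, and $\lambda_l(A)$ for the $l$th largest eigenvalue. The matrix $A_{\cdot,K}$ consists of the columns of $A$ indexed by $K$, and $\diag A$ is $A$ with its off-diagonal entries set to zero.

Let $g(x)=x-1-\ln x=\int_1^x(1-1/y)\,dy$. For all $x>0$,
\begin{equation}\label{eq:g}
\frac{(x-1)^2}{2\max\{1,x\}}\le g(x)\le\frac{(x-1)^2}{2\min\{1,x\}}\qquad\text{and}\qquad x\le2g(x)+2 .
\end{equation}
If $g(x)\le1/10$, then $x\in[1/2,2]$ and hence $(x-1)^2\le4g(x)$. We have $\D{A}{B}=\sum_lg(x_l)$, where $x_1\ge\dots\ge x_n$ are the eigenvalues of $B^{-1}A$. So by \eqref{eq:g}, $\D{A}{B}\le V$ implies
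\begin{equation}\label{eq:spec}
x_l\le2+2V/l\quad\text{for all }l,\qquad\text{and}\qquad\sum_l(x_l-1)^2\le4V(V+1).
\end{equation}
Adding independent noise cannot increase KL divergence, so $\D{A+M}{B+M}\le\D{A}{B}$ for $M\succeq0$. For $R\succ0$ and diagonal $\Psi\succ0$, the definition gives
\begin{equation}\label{eq:pyth}
\D{R}{\Psi}=\sum_i\Big(\frac{R_{ii}}{\psi_i}+\ln\psi_i\Big)-\ln\det R-n=\D{R}{\diag R}+\sum_ig\Big(\frac{R_{ii}}{\psi_i}\Big).
\end{equation}

We use three standard tools. The first follows from Cramer's rule applied to a basis of maximum volume.

\begin{lemma}[Maximum Volume Basis; see~\cite{GT01}]\label{lem:volume}
Among any $n$ vectors in $\RR^k$ there are at most $k$ such that each of the $n$ vectors is a linear combination of them with coefficients in $[-1,1]$.
\end{lemma}

\begin{lemma}[Eigendecomposition; see~\cite{PC99}]\label{lem:eig}
The eigenvalues and an orthonormal eigenbasis of a rational symmetric matrix can be approximated within $2^{-b}$ in time polynomial in $b$ and the input length.
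\end{lemma}

\begin{theorem}[Polynomial Systems; \cite{Ren92}, {\cite[Chapters 13 and 14]{BPR06}}]\label{thm:poly}
Let $X\subseteq\RR^v$ be defined by $s$ polynomial equations and weak inequalities of degree at most $d$, where $d\ge2$, with integer coefficients of at most $\tau$ bits.
\begin{enumerate}
\item In time $(sd)^{O(v)}\poly(\tau,b)$ one can decide whether $X$ is empty and, if it is not, find a point within $2^{-b}$ of a point of $X$.
\item Every boundary point of the projection of $X$ onto a coordinate axis is a root of a nonzero integer polynomial with coefficients of $\tau d^{O(v)}$ bits. In particular, it is zero or has absolute value at least $2^{-\tau d^{O(v)}}$.
\end{enumerate}
\end{theorem}

\subparagraph*{Remark on the Running Times.}
Section~\ref{sec:hard} gives a polynomial reduction from Clique to the case $k=1$, $\eps=n^{-1/2}$. Under the Exponential Time Hypothesis, a factor $2^{(1/\eps)^{\Omega(1)}}$ in the running time is therefore necessary. We do not know whether the exponent $O(k)$ can be replaced by an absolute constant. The polynomial in $k/\eps$ has high degree, and we do not claim that the algorithm is practical.

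\section{Framework for Factor Analysis}\label{sec:framework}

After a preliminary rescaling of the variables, we apply the following three steps, first with one kind of coreset and then with another.
\begin{enumerate}
\item \textbf{Coreset:} Select $\poly(k/\eps)$ eigenvectors (Lemma~\ref{lem:eigen}) or coordinates (Lemma~\ref{lem:coord}).
\item \textbf{Guess:} Guess on a grid how the residual covariance $S-LL^\top$ behaves on the coreset. The guess need not satisfy any rank constraint.
\item \textbf{Solve:} Compute $\Psi$ from the guess, and then compute $L$ from $\Psi$ in closed form.
\end{enumerate}

We begin with the closed form. Call a matrix $R\succ0$ a \emph{residual} if $S-R$ is positive semidefinite of rank at most $k$. For a diagonal $\Psi\succ0$, take the eigendecomposition $\Psi^{-1/2}S\Psi^{-1/2}=\sum_l\lambda_lu_lu_l^\top$ with $\lambda_1\ge\dots\ge\lambda_n$, and let $q=\min\{k,\#\{l:\lambda_l>1\}\}$. Define
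\begin{equation}\label{eq:closed}
M(\Psi)=\Psi^{1/2}\Big(\sum_{l\le q}(\lambda_l-1)u_lu_l^\top\Big)\Psi^{1/2},\qquad R(\Psi)=S-M(\Psi),\qquad F(\Psi)=\sum_{l>q}g(\lambda_l).
\end{equation}

\begin{lemma}[\cite{Law40,How55,Jor67}]\label{lem:closed}
\leavevmode
\begin{enumerate}
\item[(a)] $F(\Psi)=\min_L\D{S}{\Psi+LL^\top}$, and the minimum is attained at $LL^\top=M(\Psi)$.
\item[(b)] $F(\Psi)=\min_R\D{R}{\Psi}$ over residuals $R$, and the minimum is attained at $R(\Psi)$.
\item[(c)] $\opt=\inf_\Psi F(\Psi)=\inf_R\D{R}{\diag R}$ over residuals $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), conjugate by $\Psi^{-1/2}$ to assume $\Psi=I$. The eigenvalues $\sigma_1\ge\dots\ge\sigma_n$ of $\Sigma=I+LL^\top$ are at least $1$, and $\sigma_l=1$ for $l>k$. Von Neumann's trace inequality gives $\tr(\Sigma^{-1}S)\ge\sum_l\lambda_l/\sigma_l$. Hence $\D{S}{\Sigma}\ge\sum_lg(\lambda_l/\sigma_l)\ge F(I)$, with equality when $LL^\top=M(I)$. This proves (a).

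The matrix $R(I)$ has eigenvalues $1,\dots,1,\lambda_{q+1},\dots,\lambda_n$. So it is a residual and $\D{R(I)}{I}=F(I)$. For any residual $R$, adding $S-R$ to both arguments gives $\D{R}{I}\ge\D{S}{I+S-R}\ge F(I)$. This proves (b). Part (c) follows from (a), (b) and \eqref{eq:pyth}.
\end{proof}

For the rest of this section, $1/\eps\ge8$ is an integer and $\zeta\in(0,1/10]$ is a power of two. Let $C$ be the least power of four that is at least $32(k+1)^3$, and set
\[
m=(16kC/\eps)^2,\qquad\Lambda=n+H+\log(1/\zeta).
\]
Let $\cB$ be the set of diagonal matrices with entries in $[1,C]$, and let $\clip(x)$ be the point of $[1,C]$ nearest to $x$.

\begin{defn}[Benchmark]
A \emph{benchmark} for $S$ is a matrix $\Psi_*\in\cB$ with $F(\Psi_*)\le\opt+\zeta$. We write $\psi_i^*$ for its entries, and $V_*=F(\Psi_*)$, $M_*=M(\Psi_*)$, $R_*=R(\Psi_*)$, $\rho_i=(R_*)_{ii}$.
\end{defn}

By Lemma~\ref{lem:closed} and \eqref{eq:pyth}, $V_*\ge\opt+\sum_ig(\rho_i/\psi_i^*)$. So the condition $V_*\le\opt+\zeta$ alone implies
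\begin{equation}\label{eq:stationary}
\rho_i/\psi_i^*\in[1/2,2]\quad\text{for all }i,\qquad\text{and}\qquad\sum_i(\rho_i/\psi_i^*-1)^2\le4\zeta .
\end{equation}

\paragraph{Remark about precision.}
Our procedures produce lists of candidates $\Psi\in\cB$ whose entries can be computed to any polynomial number of bits. We round each candidate up to some $\Psi'\in\cB$ with $\Psi\preceq\Psi'\preceq(1+\zeta/n)\Psi$, whose entries are squares of rationals with $O(\log(nC/\zeta))$ bits. By Lemma~\ref{lem:closed}(b) and \eqref{eq:pyth}, $F(\Psi')\le\D{R(\Psi)}{\Psi'}\le F(\Psi)+\zeta$. Lemma~\ref{lem:eig} lets us evaluate $F(\Psi')$ within $\zeta/2$. It also gives a rational $L\in\RR^{n\times k}$ for which $LL^\top$ agrees with $M(\Psi')$ to any polynomial number of bits. Thus \emph{rounding a list and selecting its best member loses at most $2\zeta$}, and bit lengths do not grow when we iterate.

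\subsection{Fixing the Scale}

For a positive diagonal $A$, the substitution $(S,\Psi,L)\mapsto(ASA,A\Psi A,AL)$ preserves the objective. We may therefore work with any rescaling $ASA$ of the input.

\begin{lemma}\label{lem:scale}
In time $\Lambda^{O(k)}$ one can compute a list of rational rescalings of $S$, each of bit length $\poly(\Lambda)$, at least one of which has a benchmark.
\end{lemma}
\begin{proof}
Fix $\kappa=2^{\poly(n,H)}$ with $\kappa^{-1}I\preceq S\preceq\kappa I$. Take $\Sigma=\Psi+LL^\top$ of value at most $\opt+\zeta/2$. After multiplying $\Sigma$ by the best positive scalar, we have $\tr(\Sigma^{-1}S)=n$, and so $\tr\Sigma^{-1}\le n\kappa$. Put $\tau=\zeta/(2n\kappa)$ and $\Psi_*=\Psi+\tau I$. Adding $\tau I$ to $\Sigma$ lowers the trace term of the objective and raises $\ln\det\Sigma$ by at most $\tau\tr\Sigma^{-1}\le\zeta/2$. Hence $F(\Psi_*)\le\opt+\zeta$. Define $M_*$, $R_*$ and $\rho_i$ as for a benchmark. Then \eqref{eq:stationary} holds, and $\rho_i\in[\tau/2,\kappa]$.

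Write $M_*=L_*L_*^\top$, where $L_*$ has rows $\ell_1,\dots,\ell_n\in\RR^k$. Let $T$ index the vectors chosen by Lemma~\ref{lem:volume} among the $\ell_i/\sqrt{\rho_i}$. We guess $T$, and for each $j\in T$ we guess a power of two $\hat\rho_j\in[\rho_j,2\rho_j]$. There are $\Lambda^{O(k)}$ guesses. Writing $\|x\|_S^2=x^\top Sx$, we compute for every $i$ the positive rational number
\[
\omega_i=\min\Big\{\|e_i-c\|_S^2+\sum_{j\in T}\hat\rho_jc_j^2\;:\;c\in\RR^n\text{ supported on }T\Big\}.
\]
We claim that for the correct guess,
\begin{equation}\label{eq:omega}
\rho_i/(k+1)\le\omega_i\le2(k+1)^2\rho_i .
\end{equation}
Since $R_*\preceq S$, every $c$ supported on $T$ satisfies
\[
\sqrt{\rho_i}=\|e_i\|_{R_*}\le\|e_i-c\|_S+\sum_{j\in T}|c_j|\sqrt{\hat\rho_j},
\]
and Cauchy--Schwarz gives the lower bound. By the choice of $T$, we can write $\ell_i=\sum_{j\in T}c_j\ell_j$ with $|c_j|\sqrt{\rho_j}\le\sqrt{\rho_i}$. For this $c$ we have $L_*^\top(e_i-c)=0$, so $\|e_i-c\|_S=\|e_i-c\|_{R_*}\le(k+1)\sqrt{\rho_i}$. Also $\sum_j\hat\rho_jc_j^2\le2k\rho_i$. This gives the upper bound.

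Let $a_i$ be the largest integer power of four that is at most $\omega_i/(4(k+1)^2)$. By \eqref{eq:stationary} and \eqref{eq:omega},
\[
a_i\le\psi_i^*\le2(k+1)\omega_i\le Ca_i .
\]
So rescaling by the diagonal matrix with entries $a_i^{-1/2}$ turns $\Psi_*$ into a benchmark.
\end{proof}

\subsection{A Coreset of Eigenvectors}

\begin{lemma}\label{lem:eigen}
In time $2^{\poly(k/\eps)}\poly(\Lambda)$ one can compute $\Psi\in\cB$ such that, if $S$ has a benchmark, then
\[
F(\Psi)\le V_*+\eps(V_*+m)+2\zeta .
\]
\end{lemma}
\begin{proof}
\emph{Coreset.} Let $r=\min\{n,k+m\}$, and let the columns of $B\in\RR^{n\times r}$ be the top $r$ orthonormal eigenvectors of $S$. Put $\Pi=BB^\top$ and $\Pi^\perp=I-\Pi$. With $\Gamma=B^\top R_*B$, consider
\[
R':=S-\Pi M_*\Pi=B\Gamma B^\top+\Pi^\perp S\Pi^\perp .
\]
In the eigenbasis of $S$, the matrix $R'$ is block diagonal. Its first block equals the corresponding block of $R_*$. Its second block dominates that of $R_*$, because $R_*\preceq S$. Thus $R'$ is a residual, and Fischer's determinant inequality gives $\det R'\ge\det R_*$.

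Next we show that $R'$ is close to $R_*$. Since $\D{R_*}{\Psi_*}=V_*$ and $\Psi_*\preceq CI$, \eqref{eq:spec} gives $\lambda_l(R_*)\le2C(1+V_*/l)$. As $M_*$ has rank at most $k$, Weyl's inequality yields
\[
\|\Pi^\perp S\|_2\le a:=2C(1+V_*/m),\qquad\text{while}\qquad\|R_*\|_2\le b:=2C(1+V_*).
\]
Moreover $\|\Pi^\perp R_*^{1/2}\|_2^2=\|\Pi^\perp R_*\Pi^\perp\|_2\le a$, again because $R_*\preceq S$. Therefore
\[
\|\Pi^\perp M_*\|_2\le\|\Pi^\perp S\|_2+\|\Pi^\perp R_*\|_2\le a+\sqrt{ab}\le2\sqrt{ab}\le\frac{4C(V_*+m)}{\sqrt m}.
\]
The difference $R'-R_*=\Pi^\perp M_*+\Pi M_*\Pi^\perp$ is a sum of two matrices of rank at most $k$. Hence
\begin{equation}\label{eq:nuclear}
\|R'-R_*\|_*\le2k\|\Pi^\perp M_*\|_2\le\tfrac\eps2(V_*+m).
\end{equation}

\emph{Guess.} The only unknown in $R'$ is the $r\times r$ matrix $\Gamma$. Guess a power of two $U$ with $V_*+m\le U\le2(V_*+m)$. Since $V_*\le\D{S}{I}+1$, there are $\poly(\Lambda)$ choices. Put $\xi=\eps U/(8r^2)$, and enumerate all symmetric matrices $\hat\Gamma$ with entries in $\xi\mathbb{Z}\cap[-3CU,3CU]$. There are $2^{\poly(k/\eps)}$ of them. Since $\|\Gamma\|_2\le b\le2CU$, one of them is obtained by rounding the entries of $\Gamma$ toward zero and adding $r\xi I$. It satisfies $\Gamma\preceq\hat\Gamma\preceq\Gamma+2r\xi I$. For this guess, $\hat R:=B\hat\Gamma B^\top+\Pi^\perp S\Pi^\perp$ satisfies
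\[
\hat R\succeq R'\qquad\text{and}\qquad\|\hat R-R'\|_*\le2r^2\xi\le\tfrac\eps2(V_*+m).
\]

\emph{Solve.} For each guess, let $\psi_i=\clip(\hat R_{ii})$. This minimizes $\hat R_{ii}/\psi+\ln\psi$ over $\psi\in[1,C]$, an interval that contains $\psi_i^*$. For the correct guess, Lemma~\ref{lem:closed}(b) and \eqref{eq:pyth} give
\begin{align*}
F(\Psi)\le\D{R'}{\Psi}&\le\sum_i\Big(\frac{\hat R_{ii}}{\psi_i}+\ln\psi_i\Big)-\ln\det R_*-n\tag{$R'\preceq\hat R$, $\det R'\ge\det R_*$}\\
&\le\sum_i\Big(\frac{\hat R_{ii}}{\psi_i^*}+\ln\psi_i^*\Big)-\ln\det R_*-n\tag{choice of $\psi_i$}\\
&=V_*+\tr\big(\Psi_*^{-1}(\hat R-R_*)\big)\le V_*+\|\hat R-R_*\|_*.\tag{$\Psi_*\succeq I$}
\end{align*}
By \eqref{eq:nuclear}, the last norm is at most $\eps(V_*+m)$. We return the best candidate.
\end{proof}

\subsection{A Coreset of Coordinates}

Lemma~\ref{lem:eigen} gives relative error when $V_*\ge m$. The next lemma handles smaller values by improving a given solution.

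\begin{lemma}\label{lem:coord}
Given a rounded $\Psi_0\in\cB$ and a number $U\in[\zeta,2m]$, one can compute in time $2^{\poly(k/\eps)}\Lambda^{O(k)}$ a matrix $\Psi\in\cB$ with the following property. If $S$ has a benchmark and $\max\{F(\Psi_0),V_*\}\le U$, then
\[
F(\Psi)\le V_*+\eps U+105C^2\zeta .
\]
\end{lemma}
\begin{proof}
Let $t=27000\,C^3m/\eps$, and let $\beta$ be a power of two with $4C\sqrt{mU}\le\beta\le8C\sqrt{mU}$. Compute $M_0=L_0L_0^\top$, with $L_0\in\mathbb{Q}^{n\times k}$, such that $\|M_0-M(\Psi_0)\|_F\le\zeta$. Let $N$ be the off-diagonal part of $S-M_0$. For the analysis, define
\[
E=R_*-\Psi_*,\qquad w_i=\psi_i^*-(S-M_0)_{ii},
\]
and let $W$ be the diagonal matrix with entries $w_i$. Our task is to approximate the $w_i$. The definitions give
\begin{equation}\label{eq:two}
M_0+N-W=S-\Psi_*=M_*+E .
\end{equation}
By Lemma~\ref{lem:closed}(b) and \eqref{eq:spec}, both $\|E\|_F$ and $\|R(\Psi_0)-\Psi_0\|_F$ are at most $C\sqrt{4U(U+1)}\le3C\sqrt{mU}$. Together with \eqref{eq:stationary}, this shows
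\begin{equation}\label{eq:small}
\|E\|_F\le\beta,\qquad\|N\|_F\le\beta,\qquad\sum_iE_{ii}^2\le4C^2\zeta .
\end{equation}

\emph{Exceptional coordinates.} Let $u_1,\dots,u_q$ be the eigenvectors in \eqref{eq:closed} for $\Psi_*$, and put $P=\Psi_*^{1/2}\big(\sum_{l\le q}u_lu_l^\top\big)\Psi_*^{-1/2}$. Then
\[
PM_*=M_*,\qquad PE=0,\qquad\|P\|_F^2\le Ck,\qquad\|I-P\|_2\le\sqrt C .
\]
The diagonal entries of $P$ are nonnegative and sum to at most $k$. Let $J$ consist of the indices with $P_{ii}>1/2$ together with the indices of the $\min\{2k,n\}$ largest $|w_i|$. Then $|J|\le4k$. Let $K=[n]\setminus J$. By \eqref{eq:two}, $W$ differs by $N-E$ from a matrix of rank at most $2k$. So the Eckart--Young theorem gives
\begin{equation}\label{eq:EY}
\sum_{i\in K}w_i^2\le\|N-E\|_F^2\le4\beta^2 .
\end{equation}
The algorithm tries all $n^{O(k)}$ possibilities for $J$.

\emph{Coreset.} Let $h_i$, for $i\in K$, be the diagonal entries of the orthogonal projection of $\RR^K$ onto the row space of $(M_0)_{\cdot,K}$. They are nonnegative and sum to at most $k$. The coreset is
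\[
Q=\big\{i\in K:\ h_i>1/t\ \text{ or }\ \|N_{\cdot,i}\|_2^2>\beta^2/(kt)\big\}.
\]
It can be computed exactly from $M_0$ and $J$. By \eqref{eq:small}, $|Q|\le2kt$. (If this bound fails, so do the hypotheses, and we return $\Psi_0$.) We claim that
\begin{equation}\label{eq:outside}
\sum_{i\in K\setminus Q}w_i^2\le204\,C\beta^2/t+48\,C^2\zeta .
\end{equation}
Put $Y=(I-P)M_0$. Multiplying \eqref{eq:two} on the left by $I-P$ removes $M_*$ and leaves
\begin{equation}\label{eq:Y}
Y+(I-P)(N-W)=E .
\end{equation}
Since $N_{ii}=0$, the $i$th diagonal entry of \eqref{eq:Y} reads $(1-P_{ii})w_i=Y_{ii}-(PN)_{ii}-E_{ii}$. For $i\in K$ we have $P_{ii}\le1/2$, and hence
\[
w_i^2\le12\big(Y_{ii}^2+(PN)_{ii}^2+E_{ii}^2\big).
\]
We sum the three terms over $i\in K\setminus Q$.
\begin{itemize}
\item By \eqref{eq:small}, \eqref{eq:EY} and \eqref{eq:Y}, $\|Y_{\cdot,K}\|_F\le\beta+\sqrt C(\beta+2\beta)\le4\sqrt C\beta$. Each row $y$ of $Y_{\cdot,K}$ lies in the row space of $(M_0)_{\cdot,K}$, so $y_i^2\le h_i\|y\|_2^2$. Applying this to row $i$ and summing gives $\sum Y_{ii}^2\le16C\beta^2/t$.
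\item By Cauchy--Schwarz, $\sum(PN)_{ii}^2\le\|P\|_F^2\cdot\beta^2/(kt)\le C\beta^2/t$.
\item By \eqref{eq:small}, $\sum E_{ii}^2\le4C^2\zeta$.
\end{itemize}
These bounds prove \eqref{eq:outside}.

\emph{Guess.} For each $i\in Q$, guess a multiple $\hat w_i\in[-2\beta,2\beta]$ of $\beta/(2kt)$. There are at most $(8kt+1)^{2kt}$ guesses. By \eqref{eq:EY}, one of them has $|\hat w_i-w_i|\le\beta/(2kt)$ for all $i\in Q$. Set $\hat w_i=0$ for $i\in K\setminus Q$, and let
\[
\psi_i=\clip\big((S-M_0)_{ii}+\hat w_i\big)\qquad\text{for }i\in K .
\]
For the correct $J$ and the correct guess, let $\Psi'$ have entries $\psi_i'=\psi_i$ on $K$ and $\psi_i'=\psi_i^*$ on $J$. Clipping does not increase the distance to $\psi_i^*$. So by \eqref{eq:outside},
\[
\sum_i(\psi_i'-\psi_i^*)^2\le\sum_{i\in K}(\hat w_i-w_i)^2\le205\,C\beta^2/t+48\,C^2\zeta .
\]
Since $\psi_i'\ge1$ and $\rho_i\ge1/2$, \eqref{eq:g} gives $g(\rho_i/\psi_i')\le(\rho_i-\psi_i')^2\le2E_{ii}^2+2(\psi_i'-\psi_i^*)^2$. By Lemma~\ref{lem:closed}(b) and \eqref{eq:pyth},
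\begin{align*}
F(\Psi')\le\D{R_*}{\Psi'}\le V_*+\sum_ig(\rho_i/\psi_i')&\le V_*+410\,C\beta^2/t+104\,C^2\zeta\\
&\le V_*+\eps U+104\,C^2\zeta .
\end{align*}

\emph{Solve.} For each $J$ and each guess, optimize the entries indexed by $J$ using Lemma~\ref{lem:solver} below, and return the best candidate overall. Its value is at most $F(\Psi')+3\zeta$.
\end{proof}

\paragraph{Core Solver.}
A grid does not suffice for the entries in $J$. They range over all of $[1,C]$, while the accuracy required of them may be exponentially small. Following~\cite{BMP25}, we substitute the closed form into the objective and solve a polynomial system in the few variables that remain.

\begin{lemma}\label{lem:solver}
Let $|J|\le4k$, and fix rationals $\psi_i\in[1,C]$ of at most $b$ bits for $i\notin J$. Let $F_J$ be the minimum of $F$ over the matrices in $\cB$ with these entries. In time $\Lambda^{O(k)}\poly(b)$ one can compute a list of candidates in $\cB$, one of which has value at most $F_J+\zeta$.
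\end{lemma}
\begin{proof}
Guess $q\in\{0,\dots,k\}$. We use variables $\phi_i=1/\psi_i\in[1/C,1]$ for $i\in J$, and $\mu_1,\dots,\mu_q\ge1$. The coefficients of $\chi(x)=\det(xI-\Psi^{-1}S)$ are multilinear in the $\phi_i$. We require that $\prod_{l\le q}(x-\mu_l)$ divide $\chi(x)$. Setting the remainder to zero gives $q$ polynomial equations of degree at most $n+4k$, which can be written down within the time bound. They say that the $\mu_l$ form a sub-multiset of the eigenvalues of $\Psi^{-1}S$. We minimize
\[
G=\D{S}{\Psi}-\sum_{l\le q}g(\mu_l)=\text{const}+\sum_{i\in J}S_{ii}\phi_i-\sum_{l\le q}(\mu_l-1)+\ln\frac{\prod_l\mu_l}{\prod_{i\in J}\phi_i}.
\]
Since $g$ is nonnegative and increasing on $[1,\infty)$, every feasible point has $G\ge F(\Psi)$. Equality holds when $q$ and $\mu_l=\lambda_l$ are as in \eqref{eq:closed}. So the least value of $G$, over all $q$, is $F_J$.

It remains to remove the logarithm. Its argument lies in $[1,2^{\poly(\Lambda)}]$. We guess an integer $0\le a\le\poly(\Lambda)$, and add a variable $y\in[0,1/2]$ and the equation $\prod_l\mu_l=2^a(1-y)\prod_{i\in J}\phi_i$. For $p=\log_2(4/\zeta)$, the polynomial $-\sum_{j=1}^py^j/j$ is within $\zeta/4$ of $\ln(1-y)$. Thus for each pair $(q,a)$ we must minimize a polynomial over a compact set, with at most $5k+1$ variables, $O(k)$ constraints and degree $O(\Lambda)$. Binary search with Theorem~\ref{thm:poly} finds a point that is optimal within $\zeta/2$. For the correct pair, this point has $F(\Psi)\le G\le F_J+\zeta$.
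\end{proof}

\section{Applications}

\subsection{Maximum Likelihood Estimation}

\subsubsection{Approximation with a Small Additive Error}

\begin{theorem}\label{thm:additive}
There is a deterministic algorithm that, given $S\succ0$, $k$ and $\eps,\eta\in(0,1)$, computes a rational diagonal $\Psi\succ0$ and a rational $L\in\RR^{n\times k}$ such that
\[
\D{S}{\Psi+LL^\top}\le(1+\eps)\opt+\eta
\]
in time $2^{\poly(k/\eps)}(n+H+\log(1/\eta))^{O(k)}$.
\end{theorem}
\begin{proof}
It suffices to achieve the factor $1+4\eps$ when $1/\eps\ge8$ is an integer. Let $\zeta$ be the largest power of two that is at most $\eta/(211C^2)$, and put $\zeta'=105C^2\zeta$ and $U_j=2m/2^j$. The algorithm is as follows.
\begin{itemize}
\item For each rescaling of $S$ from Lemma~\ref{lem:scale}:
\begin{itemize}
\item Compute $\Psi_0$ by Lemma~\ref{lem:eigen}.
\item For $j=0,1,\dots$, as long as $U_j\ge\zeta$, apply Lemma~\ref{lem:coord} to $\Psi_j$ and $U_j$ to get $\Psi_{j+1}$.
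\end{itemize}
\item Select the best $\Psi$ seen. Compute a rational $L$ with $LL^\top$ close to $M(\Psi)$, and undo the rescaling.
\end{itemize}
The inner loop has $O(\log(m/\zeta))$ rounds, so the running time is as stated.

Consider a rescaling that has a benchmark. If $V_*\ge m$, then $F(\Psi_0)\le(1+2\eps)V_*+2\zeta$. Otherwise, the condition $\max\{F(\Psi_j),V_*\}\le U_j$ holds for $j=0$. If it holds for $j$ and $U_j\ge\max\{4V_*,8\zeta'\}$, then Lemma~\ref{lem:coord} gives
\[
F(\Psi_{j+1})\le U_j/4+U_j/8+U_j/8=U_{j+1},
\]
and so it holds for $j+1$. It therefore holds at the first $j$ with $U_j<\max\{4V_*,8\zeta'\}$. The loop reaches this $j$, because either $j=0$ or $U_j\ge4\zeta'$. One more application of Lemma~\ref{lem:coord} gives
\[
F(\Psi_{j+1})\le V_*+\eps(4V_*+8\zeta')+\zeta'\le(1+4\eps)V_*+2\zeta' .
\]

The final selection loses $2\zeta$. On the convex set $\{\Sigma\succeq I\}$, the gradient of $\D{S}{\Sigma}$ has Frobenius norm at most $\sqrt n+\|S\|_F$. So computing $L$ to $\poly(\Lambda)$ bits loses at most another $\zeta$. Since $V_*\le\opt+\zeta$, in both cases the output has value at most $(1+4\eps)\opt+2\zeta'+5\zeta\le(1+4\eps)\opt+\eta$.
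\end{proof}

\subsubsection{Multiplicative Approximation}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $S\succ0$, $k$ and $\eps\in(0,1)$, runs in time $2^{\poly(k/\eps)}(nH)^{O(k)}$ and decides whether $\opt=0$. If $\opt>0$, it returns a rational diagonal $\Psi\succ0$ and a rational $L\in\RR^{n\times k}$ such that
\[
\D{S}{\Psi+LL^\top}\le(1+\eps)\opt .
\]
\end{theorem}
\begin{proof}
Let $\eta_0$ be the bound in Lemma~\ref{lem:gap} below. Apply Theorem~\ref{thm:additive} with accuracy $\eps/2$ and $\eta=\eps\eta_0/4$. If $\opt>0$, the value obtained lies between $\eta_0$ and $(1+\eps)\opt$. If $\opt=0$, it is at most $\eta_0/4$. Evaluating it within $\eta_0/4$ distinguishes the two cases. The running time follows because $\log(1/\eta_0)=2^{O(k^2)}(H+\log n)$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is an absolute constant $c$ such that either $\opt=0$ or $\opt\ge\eta_0:=(n2^H)^{-2^{ck^2}}$.
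\end{lemma}
\begin{proof}
For $T\subseteq[n]$ with $|T|\le k$, consider the following system in the variables $(\psi_j)_{j\in T}$, $X\in\RR^{T\times T}$ and $\delta\ge0$. Put $\hat L=(S-\Psi)_{\cdot,T}X$, which involves no other entries of $\Psi$, and $\hat M=\hat L\hat L^\top$. We require
\[
|S_{ij}-\hat M_{ij}|\le\delta\quad\text{for }i\ne j,\qquad\hat M_{ii}\le S_{ii}+\delta\quad\text{for all }i .
\]
Let $\delta_T$ be the infimum of the feasible $\delta$. If $\delta_T=0$, then the models with loadings $\hat L$ and residual variances $S_{ii}-\hat M_{ii}+2\delta$ converge to $S$ as $\delta\downarrow0$, so $\opt=0$. Assume from now on that $\opt>0$. The system has degree four, $O(k^2)$ variables, and coefficients of $O(kH)$ bits once denominators are cleared. By Theorem~\ref{thm:poly}, every $\delta_T$ is at least $\delta_0=2^{-2^{O(k^2)}H}$.

Take any $\Psi$ with $v:=F(\Psi)\le1/10$. Let $M=M(\Psi)$ and $E=S-\Psi-M$. The eigenvalues of $\Psi^{-1}R(\Psi)$ are at least $1/2$ and within $2\sqrt v$ of $1$. Hence $\Psi\preceq2R(\Psi)\preceq2S$ and $\|E\|_2\le\beta:=4\|S\|_2\sqrt v$. By Lemma~\ref{lem:volume}, there are a set $T$ of size at most $k$ and a matrix $Z\in[-1,1]^{n\times T}$ with $M=ZGZ^\top$ and $M_{\cdot,T}=ZG$, where $G=M_{T,T}$. Choose $X=(G+\beta I)^{-1/2}$. Then
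\[
\hat M=(ZG+E_{\cdot,T})(G+\beta I)^{-1}(ZG+E_{\cdot,T})^\top .
\]
The matrices $G(G+\beta I)^{-1}G-G$, $G(G+\beta I)^{-1}$ and $(G+\beta I)^{-1}$ have spectral norms at most $\beta$, $1$ and $1/\beta$. Expanding the product gives $\|\hat M-M\|_2\le\beta(\|Z\|_2+1)^2\le4nk\beta$. So $\delta=5nk\beta$ is feasible, and $20nk\|S\|_2\sqrt v\ge\delta_0$. We conclude that
\[
\opt\ge\min\Big\{\frac1{10},\ \Big(\frac{\delta_0}{20nk\|S\|_2}\Big)^2\Big\},
\]
and $\|S\|_2\le n2^H$ finishes the proof.
\end{proof}

\subsection{Learning a Misspecified Factor Model}

Here $S$ is an unknown real matrix with $\kappa^{-1}I\preceq S\preceq\kappa I$, and $\opt$ is still defined by \eqref{prog:FA}.

\begin{cor}\label{cor:learn}
Let $0<\eta\le\eps<1$. From $O(n^2/(\eps\eta))$ samples of $\cN(0,S)$, one can compute in time $2^{\poly(k/\eps)}(n+\log(\kappa/\eta))^{O(k)}\poly(1/\eta)$ a $k$-factor model $\Sigma=\Psi+LL^\top$ such that $\D{S}{\Sigma}\le(1+\eps)\opt+\eta$ with probability at least $9/10$.
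\end{cor}
\begin{proof}
We may assume $\eps\le1/6$. The empirical covariance $\hat S$ of $\nu$ samples satisfies
\[
\mathbb{E}\,\|S^{-1/2}\hat SS^{-1/2}-I\|_F^2=n(n+1)/\nu .
\]
So with probability $9/10$ this norm is at most $\sqrt{\eps\eta}$, even after the entries of $\hat S$ are rounded to $O(\log(n\kappa/\eta))$ bits. For any $\Sigma\succ0$, with $V=\D{S}{\Sigma}$, we have
\[
\D{\hat S}{\Sigma}-V=\D{\hat S}{S}+\tr\big((\Sigma^{-1}-S^{-1})(\hat S-S)\big).
\]
By \eqref{eq:g}, \eqref{eq:spec} and Cauchy--Schwarz, the right side has absolute value at most
\[
\eps\eta+2\sqrt{\eps\eta\,V(V+1)}\le3\eps V+2\eta .
\]
Hence the model that Theorem~\ref{thm:additive} returns for $\hat S$ satisfies
\[
(1-3\eps)\D{S}{\Sigma}\le(1+\eps)\big((1+3\eps)\opt+2\eta\big)+3\eta .
\]
Dividing $\eps$ and $\eta$ by a constant gives the claim.
\end{proof}

\section{Hardness of Factor Analysis with One Factor}\label{sec:hard}

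We now show that the approximation in Theorem~\ref{thm:main} is unavoidable. The reduction passes through maximizing a sum of fourth powers of linear forms on the sphere, a problem known to be NP-hard~\cite{BBH12}. We need forms whose squares sum to a multiple of $\|z\|_2^2$, so we construct them directly from the following theorem.

\begin{theorem}[\cite{MS65}]\label{thm:MS}
If a graph on $[d]$ has edge set $\mathcal{E}$ and clique number $\omega$, then
\[
\max_{\|z\|_2=1}\sum_{\{i,j\}\in\mathcal{E}}z_i^2z_j^2=\frac12\Big(1-\frac1\omega\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:hard}
Let $k=1$ and fix $\alpha>0$. It is NP-hard to approximate $\opt$ within an additive error $n^{1-\alpha}$, or within a factor $1+n^{-\alpha}$. This holds even when $S\succeq I/2$ has unit diagonal and entries of $O(\log n)$ bits.
\end{theorem}
\begin{proof}
We may assume $\alpha\le1/2$. We reduce from computing the clique number $\omega$ of a graph on $d\ge2$ vertices. Construct a list of $s$ vectors in $\{\pm1\}^d$, with $d\le s\le\poly(d)$, such that the coordinates of a random member are uniform and $4$-wise independent~\cite{ABI86}. Let the list $\cV$ consist of these $s$ vectors, the two vectors $e_i\pm e_j$ for each edge $\{i,j\}$, and $2(s-\deg i)$ copies of $e_i$ for each vertex $i$. Expanding the powers gives
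\[
\sum_{v\in\cV}\langle v,z\rangle^2=3s\|z\|_2^2,\qquad\sum_{v\in\cV}\langle v,z\rangle^4=3s\|z\|_2^4+12\sum_{\{i,j\}\in\mathcal{E}}z_i^2z_j^2 .
\]
Here the sign vectors contribute $s(3\|z\|_2^4-2\sum_iz_i^4)$ to the second sum. Put $p=|\cV|$, $\gamma=1/(200pd^5)$ and $\theta=\gamma^2/d^2$, and define
\[
f(z)=-\sum_{v\in\cV}\ln\big(1-\gamma\langle v,z\rangle^2\big),\qquad f^*=\max_{\|z\|_2\le1}f(z).
\]
Every $v\in\cV$ has $\|v\|_2^2\le d$, and $0\le-\ln(1-x)-x-x^2/2\le x^3$ on $[0,1/2]$. So by Theorem~\ref{thm:MS},
\[
\Big|f^*-3s\gamma-\frac{\gamma^2}2\Big(3s+6-\frac6\omega\Big)\Big|\le p(\gamma d)^3=\frac\theta{200}.
\]
Distinct values of $\omega\le d$ give values of $3\gamma^2/\omega$ at least $3\theta$ apart. Hence an estimate of $f^*$ within $\theta$ determines $\omega$.

Let the rows $v_1,\dots,v_n$ of $A\in\RR^{n\times d}$ be $b$ copies of the list $\cV$, where $n=bp$ and $b$ is the least integer with $n^\alpha\ge7p/\theta$. Let $\Delta$ be diagonal with entries $1-\gamma\|v_i\|_2^2\ge1/2$. The instance is $S=\gamma AA^\top+\Delta$, which has unit diagonal. We claim that
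\begin{equation}\label{eq:hard}
\big|\opt+\ln\det S+bf^*\big|\le5\sqrt n .
\end{equation}
By Lemma~\ref{lem:closed}(c), $\opt+\ln\det S$ is the infimum, over $\ell\in\RR^n$ with $R=S-\ell\ell^\top\succ0$, of
\[
\Phi(\ell)=\sum_i\ln(1-\ell_i^2)+\ln\frac{\det S}{\det R},\qquad\text{where}\quad\frac{\det S}{\det R}=1+\ell^\top R^{-1}\ell=\frac1{1-\ell^\top S^{-1}\ell}.
\]

For the upper bound, let $z$ attain $f^*$ and take $\ell=\sqrt\gamma Az$. Then $R\succeq\Delta\succeq I/2$ and $\|\ell\|_2^2\le n/2$. So $\Phi(\ell)\le-bf^*+\ln(1+n)\le-bf^*+\sqrt n$.

For the lower bound, take any feasible $\ell$. Put $z=\sqrt\gamma A^\top S^{-1}\ell$, $u=\Delta^{1/2}S^{-1}\ell$ and $y=\sqrt\gamma Az$. Then
\[
\ell=y+\Delta^{1/2}u,\qquad\|z\|_2^2+\|u\|_2^2=\ell^\top S^{-1}\ell<1 .
\]
Let $j$ maximize $|u_j|$. By Cauchy--Schwarz, $\ell_j^2\le S_{jj}\,\ell^\top S^{-1}\ell=\ell^\top S^{-1}\ell$. So the $j$th term of $\Phi(\ell)$ and its determinant term have a nonnegative sum. For $i\ne j$ we have $u_i^2\le1/2$ and $y_i^2\le\gamma d\le1/200$, so both $y_i$ and $\ell_i$ lie in $[-0.8,0.8]$. The function $\ln(1-x^2)$ is $5$-Lipschitz on this interval. Therefore
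\[
\Phi(\ell)\ge\sum_{i\ne j}\ln(1-y_i^2)-5\|u\|_1\ge-bf(z)-5\sqrt n\ge-bf^*-5\sqrt n .
\]
This proves \eqref{eq:hard}.

We can compute $\ln\det S$ within $1$. So an estimate of $\opt$ within $n^{1-\alpha}$ gives $bf^*$ within $7n^{1-\alpha}\le b\theta$, which determines $\omega$. Finally, $\opt\le\D{S}{I}=-\ln\det S\le n$. Hence a $(1+n^{-\alpha})$-approximation has additive error at most $n^{1-\alpha}$.
\end{proof}

\end{document}
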